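\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{{\sc Convention}}
\numberwithin{equation}{thm}

\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\mod{\operatorname{mod}}
\def\res{\operatorname{res}}
\def\add{\operatorname{add}}
\def\CM{\operatorname{CM}}
\def\NF{\operatorname{NF}}
\def\step{\operatorname{step}}
\def\level{\operatorname{level}}
\def\depth{\operatorname{depth}}
\def\reg{\operatorname{reg}}
\def\gr{\operatorname{gr}}
\def\Ker{\operatorname{Ker}}
\def\Cok{\operatorname{Coker}}
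\def\Db{\mathrm{D^b}}
\def\Ds{\mathrm{D_{sg}}}
\def\lten{\otimes^{\mathbf L}}
\def\m{\mathfrak m}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\W{\mathcal W}
\def\X{\mathcal X}

\begin{document}

\title[Long walks in resolving subcategories]{Long walks in resolving subcategories and isolated singularities with infinite Orlov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resolving subcategory, singularity category, Orlov spectrum, Veronese subring, Yoneda algebra}
\subjclass[2020]{13C60, 13D09, 16S37, 18G80}

\begin{abstract}
Let $R$ be the local ring at the vertex of the cone over a smooth projective variety of dimension at least two, in a sufficiently high Veronese embedding. We prove that the number of steps needed to build the syzygies of the residue field from a module which generates them is unbounded. Consequently the singularity category of $R$ has infinite Orlov spectrum, so the finiteness theorems of Ballard, Favero and Katzarkov and of Takahashi do not extend to all isolated singularities. We also embed the poset of wide subcategories of an arbitrary finite dimensional algebra into the poset of resolving subcategories of $R$-modules free on the punctured spectrum. Both results hold for the quotient singularity $\mathbb C^6/\{\pm1\}$ as well.
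\end{abstract}
\maketitle

\section{Introduction}

Resolving subcategories go back to Auslander and Bridger \cite{AB}. Over a commutative noetherian local ring $(R,\m,k)$, Takahashi \cite{T1} defined the number $\step(X,Y)$ of resolving operations needed to obtain a module $Y$ from a module $X$. He showed that at most $2\dim\NF(X)$ steps lead from any nonfree module $X$ to a nonfree module which is free on the punctured spectrum. Here $\NF(X)$ is the nonfree locus.

At that point the nonfree locus gives no further information, and one compares modules with $\Omega^tk$, where $t=\depth R$. For instance, if $R$ is a Cohen-Macaulay isolated singularity, then the resolving closure $\res\Omega^tk$ is the category $\CM(R)$ of maximal Cohen-Macaulay modules \cite{T2}. Two questions arise.
\begin{enumerate}[(1)]
\item
Is $\step(X,\Omega^tk)$, whenever it is finite, bounded by a constant depending only on $R$?
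\item
Can one classify the resolving subcategories contained in $\res\Omega^tk$?
\end{enumerate}
The triangulated counterpart of (1) asks whether the singularity category $\Ds(R)$ of an isolated singularity has finite Orlov spectrum, that is, whether the generation times of its strong generators are bounded.

There are many positive results. Ballard, Favero and Katzarkov \cite{BFK} proved this finiteness for isolated hypersurface singularities in characteristic zero. Resolving subcategories are classified over hypersurfaces and complete intersections \cite{T2,St,DT}. Takahashi \cite{T3,T4} extended such classifications to dominant rings, and the finiteness theorem to uniformly dominant rings. These form large classes \cite{KT}. Golod rings \cite{KM} and rings of finite Cohen-Macaulay type \cite{MT} are uniformly dominant, and Kimura \cite{K} found dominant Gorenstein rings which are not hypersurfaces.

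We show that the situation is the opposite for some of the most classical singularities. Consider a Veronese subring $S^{(d)}=\bigoplus_jS_{jd}$ of one of the following two kinds.
\begin{enumerate}
\item[(V1)]
$S$ is a standard graded algebra over an infinite field $k$ such that $\depth S\ge2$ and $H^2_\m(S)$ has finite length, and $d$ is sufficiently large.
\item[(V2)]
$S=k[x_1,\dots,x_n]$ over any field $k$, and $n-\lceil n/d\rceil\ge3$.
\end{enumerate}
Every normal standard graded domain of dimension at least $3$ is allowed in (V1). Thus (V1) covers cones over all smooth projective varieties of dimension at least two, and these are isolated singularities. Case (V2) contains the Gorenstein quotient singularity $\mathbb C^6/\{\pm1\}$. Our main result is the following.

\begin{thma}
Let $R$ be the localization or the completion, at the irrelevant ideal, of a ring as in {\rm(V1)} or {\rm(V2)}. Put $t=\depth R$.
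\begin{enumerate}[\rm(1)]
\item
For every integer $N$ there is an $R$-module $X$, free on the punctured spectrum, with $\res X=\res\Omega^tk$ and $\step(X,\Omega^tk)\ge N$.
\item
If $R$ is an isolated singularity, then the Orlov spectrum of $\Ds(R)$ is infinite.
\end{enumerate}
\end{thma}

We know of no earlier example of an isolated singularity whose singularity category has infinite Orlov spectrum. The same method shows that the second question is wild.

\begin{thmb}
Let $R$ be as in Theorem {\rm A}, and let $\Lambda$ be any finite dimensional $k$-algebra. Then the poset of wide subcategories of $\mod\Lambda$ embeds into the poset of resolving subcategories of $\mod R$ contained in $\res\Omega^tk$.
\end{thmb}

Some hypothesis on the dimension is necessary: the Veronese subrings of $\mathbb C[[x,y]]$ have finite Cohen-Macaulay type, so both theorems fail for them. We do not obtain a characterization of all local rings for which question (1) has a positive answer.

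In Corollary \ref{cora} and Theorem \ref{wild} we prove the conclusions of the two theorems for every local ring satisfying a condition on a Yoneda algebra. In Theorem \ref{ver} we verify this condition for (V1) and (V2).

The condition combines the strongly free sets of Anick \cite{An}, called inert in \cite{HL}, with the depth of the Yoneda algebra, whose influence on stable cohomology was shown by Avramov and Veliche \cite{AV}. Working with Ext modules up to finite dimensional ones is a standard device of Koszul duality. Our generators imitate the slow generation of modules over a quiver of type $A$ by simple modules; compare \cite{BFK}. Section 6 adapts the monomial bases of Eisenbud, Reeves and Totaro \cite{ERT} and an argument of Priddy \cite{P} to subrings resembling the pinched Veronese ring \cite{C}.

\begin{conv}
Local rings are commutative and noetherian, and modules over them are finitely generated. Subcategories are full and closed under isomorphisms. We fix a local ring $(R,\m,k)$ of depth $t$. We write $\Db(R)$ for the bounded derived category of $\mod R$, and $\Ds(R)$ for its quotient by the perfect complexes. Complexes are indexed homologically.
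\end{conv}

\section{Steps and levels}

This section relates the number of steps to levels in the singularity category, and describes how levels change modulo a regular sequence.

\begin{dfn}[\cite{T1}]
A subcategory of $\mod R$ is {\em resolving} if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. The smallest one containing a module $X$ is denoted by $\res X$. Put $\res^0X=\add(X\oplus R)$. Let $\res^{n+1}X$ be the additive closure of the extensions of two modules in $\res^nX$ and the kernels of epimorphisms between two such modules. Set
$$
\step(X,Y)=\inf\{n\mid Y\in\res^nX\}.
$$
\end{dfn}

\begin{dfn}[\cite{BV,ABIM,O}]\label{deflevel}
Let $X$ be an object of $\Ds(R)$. Let $\G_1(X)$ consist of the finite direct sums of shifts of $X$. Let $\G_{n+1}(X)$ consist of the objects $Z$ in exact triangles $Z'\to Z\to Z''\to Z'[1]$ with $Z'\in\G_n(X)$ and $Z''\in\G_1(X)$. We denote by $\level_R(X,Y)$ the infimum of the $n$ such that $Y$ is a direct summand of an object of $\G_n(X)$.

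If $\sup_Y\level_R(X,Y)-1$ is finite, then $X$ is a {\em strong generator} and this number is its {\em generation time}. The {\em Orlov spectrum} is the set of all generation times.
\end{dfn}

Levels are subadditive on exact triangles and do not increase under exact functors. Also $\level_R(X,Z)\le\level_R(X,Y)\level_R(Y,Z)$. Subadditivity gives, for modules $X$ and $Y$,
\begin{equation}\label{steplevel}
\level_R(X,Y)\le2^{\step(X,Y)}.
\end{equation}

For $C\in\Db(R)$ with a free resolution $F$, put $\Omega^mC=\Cok(F_{m+1}\to F_m)$. This module is determined up to free summands, and $\Omega^m(C[j])=\Omega^{m-j}C$. If $C$ has no homology above degree $m$, then $\Omega^mC\cong C[-m]$ in $\Ds(R)$. An exact triangle $C'\to C\to C''\to C'[1]$ with $H_{m+1}(C'')=0$ yields an exact sequence
$$
0\to\Omega^mC'\to\Omega^mC\to\Omega^mC''\to0,
$$
where the resolutions of $C'$ and $C''$ may be prescribed and $C$ is resolved by a mapping cone.

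\begin{lem}\label{syz}
Let $C\in\Db(R)$ have homology of finite length, and let $m\gg0$. Then $\Omega^mC$ belongs to $\res\Omega^tk$, and so it is free on the punctured spectrum. If $\level_R(C,k)<\infty$, then $\res\Omega^mC=\res\Omega^tk$.
\end{lem}

\begin{proof}
Suppose that $C$ has no homology above degree $s$. Then $C$ is an iterated extension of complexes $k[j]$ with $j\le s$. Hence
\begin{equation}\label{high}
\Omega^mC\in\res\Omega^uk\quad\text{whenever $u\ge0$ and $m\ge s+u$}.
\end{equation}
This proves the first assertion.

Put $X=\Omega^mC$ and assume $\level_R(C,k)<\infty$. The complexes $D$ with $\Omega^iD\in\res X$ for $i\gg0$ form a thick subcategory of $\Db(R)$. It contains $R$ and $C$, and therefore $k$. Thus it suffices to show $\Omega^ik\in\res\Omega^{i+1}k$ for all $i\ge t$. Since $\Omega$ maps $\res M$ into $\res\Omega M$, we may assume $i=t$.

Let $K$ be the Koszul complex on a system of $c$ generators of $\m$. Its highest nonzero homology is the $k$-vector space $H_{c-t}(K)$. An inclusion of $k$ into this space gives an exact triangle
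$$
k[c-t]\to K\to D\to k[c-t+1],
$$
where $D$ has homology of finite length and none above degree $c-t$. As $\Omega^{c+1}K=0$, we get $\Omega^tk\cong\Omega^{c+1}D$. This module is in $\res\Omega^{t+1}k$ by \eqref{high} applied to $D$.
\end{proof}

\begin{lem}\label{red}
Let $f_1,\dots,f_e$ be an $R$-regular sequence which is part of a minimal system of generators of $\m$, and put $A=R/(f_1,\dots,f_e)$.
\begin{enumerate}[\rm(1)]
\item
For an $A$-module $M$ one has $H_i(M\lten_RA)\cong M^{\oplus\binom ei}$.
\item
For $C\in\Db(A)$ one has
$$
\level_R(C,k)\le\level_A(C,k)\le(e+1)\level_R(C,k).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Resolve $A$ by the Koszul complex.

(2) Restriction of scalars and $-\lten_RA$ induce exact functors between the singularity categories. Restriction gives the first inequality. In $\Ds(A)$ the object $C$ is a shift of a module, so (1) shows $\level_A(C,C\lten_RA)\le e+1$. It follows that
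$$
\level_A(C,k\lten_RA)\le(e+1)\level_R(C,k).
$$
It remains to see that a shift of $k$ is a direct summand of $k\lten_RA$ in $\Ds(A)$. By induction we may assume $e=1$. We have $k\cong\m[1]$ in $\Ds(R)$ and $\m\lten_RA\cong\m/f_1\m$. The submodule $(f_1)/f_1\m\cong k$ of the latter is a direct summand, because $f_1\notin\m^2$.
\end{proof}

\section{Modules attached to a strongly free pair}

Throughout this section $E$ is a connected graded $k$-algebra, not necessarily commutative, which is finite dimensional in each degree. An $E$-module means a graded left module, and homomorphisms have degree zero. The symbol $\Ext_E^i(k,-)$ stands for the direct sum over all internal degrees. We construct $E$-modules between which all homomorphisms can be determined.

\begin{dfn}
Let $a,b\in E$ be homogeneous of positive degree, and let $I$ be the two-sided ideal they generate. Put $E'=E/I$ and $\overline E=\bigoplus_{i\ge0}I^i/I^{i+1}$.
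\begin{enumerate}[(1)]
\item
The pair $(a,b)$ is {\em strongly free} if the natural surjection from the free product $E'*k\langle a,b\rangle$ onto $\overline E$ is bijective; see \cite{An}.
\item
We call a strongly free pair {\em admissible} if
$$
\Ext_E^i(k,E)=\Ext_E^i(k,E/(Ea+Eb))=0\quad\text{for }i=0,1.
$$
\end{enumerate}
\end{dfn}

Fix a strongly free pair $(a,b)$ and an integer $g\ge1$. The elements
$$
w_i=a^2b^iab^{g+1-i}\qquad(1\le i\le g)
$$
are linearly independent and have a common degree $\delta$. Let $U$ be their span. Given a finite dimensional vector space $V$, placed in degree zero, and a subspace $L\subseteq U\otimes V$, we define
$$
N(V,L)=\Cok\bigl(E\otimes L\to E\otimes V\bigr),\qquad z\otimes(w\otimes v)\mapsto zw\otimes v.
$$
We say that $L$ is {\em full} if it is not contained in $U\otimes V'$ for any proper subspace $V'$ of $V$.

\begin{lem}\label{key}
Put $N=N(V,L)$.
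\begin{enumerate}[\rm(1)]
\item
The map $E\oplus E\to E$ sending $(z,z')$ to $za+z'b$ is injective. The map $E\otimes L\to E\otimes V$ is also injective.
\item
The kernel of the multiplication map $U\otimes N\to N$ is the subspace $L$ of $U\otimes V=U\otimes N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a homogeneous basis $\mathcal B$ of $E'_{>0}$. Then $\overline E$ has a basis consisting of the words in the alphabet $\{a,b\}\cup\mathcal B$ in which no two letters from $\mathcal B$ are adjacent. Multiplication by $a$ or $b$ on either side is concatenation.

The $I$-adic filtration is finite in each degree. Hence a complex with such a filtration is exact wherever its associated graded complex is. The first map in (1) is visibly injective over $\overline E$, so it is injective over $E$. By iteration $E\otimes U\to E$ is injective, and (1) follows.

For (2), regard $L$ as a subspace of both $E\otimes V$ and $U\otimes1\otimes V$. It is enough to prove the exactness of the complex
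$$
(U\otimes E\otimes L)\oplus L\xrightarrow{\ \alpha\ }(U\otimes E\otimes V)\oplus(E\otimes L)\xrightarrow{\ \beta\ }E\otimes V,
$$
where
\begin{align*}
\alpha(w\otimes z\otimes\rho,\ \rho')&=(w\otimes z\rho+\rho',\ wz\otimes\rho+1\otimes\rho'),\\
\beta(w\otimes y,\ z\otimes\rho)&=wy-z\rho.
\end{align*}
Giving $U$ and $L$ filtration degree $g+4$, we may replace $E$ by $\overline E$.

Each $w_i$ ends with $b$ and contains $a^2$ only at its beginning. So no nonempty proper final segment of $w_i$ is an initial segment of $w_j$. Consequently, if $u$ is a basis word and $uw_j$ begins with $w_i$, then $u$ is empty or begins with $w_i$.

Let $(y,\sum_uu\otimes\rho_u)\in\Ker\beta$, where $u$ runs over the basis words. The words $uw_j$ are distinct for distinct pairs $(u,j)$, and every word occurring in $\beta(y,0)$ begins with some $w_i$. Thus $\rho_u=0$ unless $u$ is empty or begins with some $w_i$. After subtracting an element of the image of $\alpha$, we may therefore assume that all $\rho_u$ vanish. Then $y=0$, since the words $w_iu$ are distinct.
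\end{proof}

Let $\Q$ be the quotient of the abelian category of $E$-modules by the Serre subcategory of finite dimensional ones.

\begin{prop}\label{hom}
Suppose that $(a,b)$ is admissible and that $L$ is full. Then for any $(V',L')$ the space
$$
\Hom_\Q(N(V,L),N(V',L')(l))
$$
is zero if $l\ne0$. If $l=0$, it is the space of linear maps $\varphi:V\to V'$ with $(1\otimes\varphi)(L)\subseteq L'$.
\end{prop}

\begin{proof}
Put $N'=N(V',L')$, and consider the right $E$-module $H=\Ext_E^2(k,E)$. By Lemma \ref{key}(1) and admissibility, the map $H\oplus H\to H$ sending $(h,h')$ to $ha+h'b$ is injective. By iteration $H\otimes U\to H$ is injective, and hence so is $H\otimes L'\to H\otimes V'$. The exact sequence
$$
0\to E\otimes L'\to E\otimes V'\to N'\to0
$$
now shows that $\Ext_E^i(k,N')=0$ for $i=0,1$. The same vanishing then holds with $k$ replaced by any finite dimensional module. This means that $N'$ is closed in the sense of \cite[Chapter III]{G}, so $\Hom_\Q(-,N'(l))=\Hom_E(-,N'(l))$.

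A homomorphism $N(V,L)\to N'(l)$ is a linear map $\varphi:V\to N'_l$ such that $(1\otimes\varphi)(L)$ lies in the kernel of $U\otimes N'\to N'$. By Lemma \ref{key}(2) this kernel is $L'\subseteq U\otimes N'_0$. This settles the case $l=0$. If $l\ne0$, then $L\subseteq U\otimes\Ker\varphi$, and fullness gives $\varphi=0$.
\end{proof}

\section{Long walks to the residue field}

We now apply the preceding section to a Yoneda algebra, under the following hypothesis.

\begin{dfn}
We say that $R$ {\em satisfies} (F) if there is a sequence $f_1,\dots,f_e$ as in Lemma \ref{red}, possibly empty, such that the algebra $E=\Ext_A^*(k,k)$ of $A=R/(f_1,\dots,f_e)$ contains an admissible pair.
\end{dfn}

In this section and the next, we assume (F) and keep the notation $e$, $A$, $E$ and $\Q$. For $C\in\Db(A)$ consider the $E$-module
$$
W(C)=\bigoplus_{i\in\Z}\Hom_{\Db(A)}(C,k[i]).
$$
We have $W(k)=E$ and $W(C[1])\cong W(C)(-1)$. If $C$ is perfect, then $W(C)$ is finite dimensional. So $W$ induces a contravariant cohomological functor $\Ds(A)\to\Q$.

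The matrix presenting $N=N(V,L)$ has entries in $\Ext_A^\delta(k,k)$. Hence it is $W(\sigma)$ for a morphism $\sigma$, which we complete to an exact triangle
$$
C(N)\to k^{\oplus\dim V}\xrightarrow{\ \sigma\ }k[\delta]^{\oplus\dim L}\to C(N)[1].
$$
The complex $C(N)$ has homology of finite length. Since $W(\sigma)$ is injective, we have $W(C(N))\cong N$.

Fix $r\ge1$ and take $g=2r$. Rename the elements $w_i$ as $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$. For $0\le i\le r$, let $Y_i$ be the $E$-module with generators $v_0,\dots,v_i$ and relations
$$
\eta_jv_{j-1}=\xi_jv_j\qquad(1\le j\le i).
$$
For $1\le j\le r$, let $T_j$ be the module with one generator $v_j$ and one relation $\xi_jv_j=0$. All these modules have the form $N(V,L)$, and $L$ is full except for $Y_0=E$. By Lemma \ref{key}(1) and the snake lemma there are exact sequences
$$
0\to Y_{i-1}\to Y_i\to T_i\to0\qquad(1\le i\le r).
$$

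\begin{lem}\label{list}
Let $1\le i,j\le r$ and $l\in\Z$. Up to scalars, the only nonzero morphisms in $\Q$ from $T_i$ or $Y_i$ to one of $T_j(l)$, $Y_r(l)$, $E(l)$ are the identity of $T_i$, the projection $Y_i\to T_i$ and the inclusion $Y_i\to Y_r$.
\end{lem}

\begin{proof}
By Proposition \ref{hom} we have $l=0$, and the morphism is a linear map $\varphi$ on generators which respects the spaces of relations. We index a relation by $s$ if it involves $\xi_s$. Only such a relation can involve $\eta_s$. So $1\otimes\varphi$ sends the $s$th relation of the source to $c_s$ times the $s$th relation of the target, where $c_s\in k$, and $c_s=0$ if the target has no $s$th relation. In other words,
$$
\varphi(v_{s-1})=c_sv_{s-1},\qquad\varphi(v_s)=c_sv_s
$$
for every relation index $s$ of the source. Here $v_{s-1}$ is read as zero in $T_s$.

If the target is $E$, then $\varphi=0$. Let the target be $Y_r$. For the source $T_i$, the first equation gives $c_i=0$. For the source $Y_i$, the equations give $c_1=\dots=c_i$.

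Finally, let the target be $T_j$, so that only $c_j$ can be nonzero. If $j\ne i$, then either the source has no $j$th relation, or the source is $Y_i$ with $j<i$. In the latter case $c_jv_j=\varphi(v_j)=c_{j+1}v_j=0$. If $j=i$, we get a multiple of the identity or of the projection.
\end{proof}

For $1\le m\le r$, let $\C_m$ be the class of objects of $\Q$ having a finite filtration whose factors are shifts of
$$
T_1,\dots,T_r,\ Y_m,\dots,Y_r.
$$
Thus $\C_r\subseteq\dots\subseteq\C_1$. Call an object $Z$ {\em $m$-good} if every morphism $M\to Z$ with $M\in\C_m$ has its kernel and cokernel in $\C_m$.

\begin{lem}\label{good}
The class of $m$-good objects is closed under shifts and extensions. It contains $Y_r$, and it contains $T_j$ for all $j\ne m$.
\end{lem}

\begin{proof}
Closure under shifts is clear. Let $0\to Z'\to Z\to Z''\to0$ be exact, and let $f:M\to Z$ be a morphism. Let $f'':M\to Z''$ and $f':\Ker f''\to Z'$ be the induced morphisms. Then
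\begin{equation}\label{snake}
\Ker f=\Ker f',\qquad0\to\Cok f'\to\Cok f\to\Cok f''\to0
\end{equation}
with the sequence exact. This proves closure under extensions.

Let $Z$ be $Y_r$ or $T_j$ with $j\ne m$, and let $f:M\to Z$ with $M\in\C_m$. We use induction on the length of a filtration of $M$; the case $M=0$ is clear. Let $M_1\subseteq M$ be its first term. If $f(M_1)=0$, then $f$ induces $\overline f:M/M_1\to Z$ with the same cokernel, and $\Ker f$ is an extension of $\Ker\overline f$ by $M_1$. So we may assume $f(M_1)\ne0$ and apply Lemma \ref{list}.

If $Z=T_j$, then either $M_1=T_j$, or $M_1=Y_j$ with $j>m$. The morphism $M_1\to T_j$ is an epimorphism whose kernel is $0$ or $Y_{j-1}$, which lies in $\C_m$. Hence $f$ is an epimorphism, and $\Ker f$ is an extension of $M/M_1$ by this kernel. Thus $T_j$ is $m$-good.

If $Z=Y_r$, then $M_1=Y_i$ with $i\ge m$, and $f$ restricts to a nonzero multiple of the inclusion. So $f$ has the same kernel and cokernel as $M/M_1\to Y_r/Y_i$. The object $Y_r/Y_i$ is filtered by $T_{i+1},\dots,T_r$, and is therefore $m$-good.
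\end{proof}

We can now compute a level exactly.

\begin{thm}\label{exact}
The complex $C=C(Y_r)\oplus C(T_1)\oplus\dots\oplus C(T_r)$ satisfies
$$
\level_A(C,k)=r+1.
$$
\end{thm}

\begin{proof}
The matrix presenting $Y_i$ is block triangular, and its diagonal blocks present $Y_{i-1}$ and $T_i$. The $3\times3$ lemma therefore gives exact triangles
$$
C(T_i)\to C(Y_i)\to C(Y_{i-1})\to C(T_i)[1].
$$
Since $C(Y_0)=k$, we obtain $\level_A(C,k)\le r+1$.

We claim that $W(Z)\in\C_{r+1-n}$ whenever $Z\in\G_n(C)$ and $1\le n\le r$. This is clear for $n=1$. Suppose that it holds for some $n<r$, and put $m=r+1-n\ge2$. Let $Z\in\G_{n+1}(C)$, and take a triangle as in Definition \ref{deflevel}. Consider the connecting morphism
$$
f:W(Z')\to W(Z''[-1]).
$$
The object $W(Z)$ is an extension of $\Ker f$ by a shift of $\Cok f$.

The source of $f$ is in $\C_m$. Write its target as $P'\oplus P''$, where $P'$ is a sum of shifts of $T_m$, and $P''$ is a sum of shifts of $Y_r$ and of the other $T_j$. By Lemma \ref{good}, $P''$ is $m$-good and $P'$ is $(m-1)$-good. In the notation of \eqref{snake}, the kernel and cokernel of $f''$ are thus in $\C_m\subseteq\C_{m-1}$, and then those of $f'$ are in $\C_{m-1}$. Hence $W(Z)\in\C_{m-1}$, which proves the claim.

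By Lemma \ref{list}, no object of $\C_1$ has a nonzero morphism to $E$. As $E$ is infinite dimensional, it is nonzero in $\Q$. Therefore $W(k)=E$ is not a direct summand of an object of $\C_1$, and $k$ is not a direct summand of an object of $\G_r(C)$.
\end{proof}

\begin{cor}\label{cora}
Let $R$ be a local ring satisfying {\rm(F)}.
\begin{enumerate}[\rm(1)]
\item
For every $r\ge1$ there is an $R$-module $X$, free on the punctured spectrum, such that
$$
\res X=\res\Omega^tk\quad\text{and}\quad\step(X,\Omega^tk)\ge\log_2\frac{r+1}{e+1}.
$$
\item
If $R$ is an excellent isolated singularity, then $\Ds(R)$ has infinite Orlov spectrum.
\end{enumerate}
\end{cor}

\begin{proof}
Regard the complex $C$ of Theorem \ref{exact} as a complex over $R$. By Lemma \ref{red},
$$
\frac{r+1}{e+1}\le\level_R(C,k)<\infty.
$$

(1) Take $X=\Omega^mC$ over $R$ with $m\gg0$, and apply Lemma \ref{syz} and \eqref{steplevel}.

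(2) Over an isolated singularity, $k$ generates $\Ds(R)$ as a thick subcategory \cite{Sc}; hence so does $C$. Over an excellent local ring, $\Db(R)$ has a strong generator \cite{Ao}, and hence so does $\Ds(R)$. It follows that $C$ is a strong generator. Its generation time is at least $\frac{r+1}{e+1}-1$, and $r$ is arbitrary.
\end{proof}

\section{Wild families of resolving subcategories}

Here we turn to the classification problem. A subcategory of an abelian category is {\em wide} if it contains $0$ and is closed under kernels, cokernels and extensions. We use a result of Ringel \cite[1.2]{R}. Suppose that the objects in a set have division rings as endomorphism rings, and that there are no nonzero morphisms between distinct ones. Then the objects finitely filtered by them form a wide subcategory.

Let $\Lambda$ be a finite dimensional $k$-algebra with generators $\lambda_1,\dots,\lambda_{g-1}$. For $V\in\mod\Lambda$ put
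$$
\Phi(V)=N(V,L_V),\qquad L_V=\Bigl\{w_g\otimes v-\sum_{i<g}w_i\otimes\lambda_iv\Bigm|v\in V\Bigr\}.
$$
The subspace $L_V$ is full, and a linear map $V\to V'$ carries $L_V$ into $L_{V'}$ precisely when it is $\Lambda$-linear. By Lemma \ref{key}(1) and Proposition \ref{hom}, the functor $\Phi:\mod\Lambda\to\Q$ is exact and fully faithful. Moreover, distinct shifts are {\em orthogonal}:
$$
\Hom_\Q(\Phi(V)(l),\Phi(V')(l'))=0\quad\text{for }l\ne l'.
$$

For a wide subcategory $\W$ of $\mod\Lambda$, let $\F(\W)$ consist of the objects of $\Q$ finitely filtered by objects $\Phi(V)(l)$, where $l\in\Z$ and $V$ is a simple object of $\W$. By Ringel's result $\F(\W)$ is wide.

\begin{lem}\label{detect}
Let $Z\in\Q$ have a finite filtration with factors $\Phi(V_l)(l)$, where $V_l\in\mod\Lambda$ and each $l$ occurs at most once. Then $Z\in\F(\W)$ if and only if all $V_l$ belong to $\W$.
\end{lem}

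\begin{proof}
Sufficiency follows from the exactness of $\Phi$. For necessity we use induction on $\sum_l\dim V_l$. A nonzero $Z\in\F(\W)$ has a subobject $\Phi(V)(l)$ with $V$ simple in $\W$. By orthogonality, $l$ occurs in the given filtration. Let $Z''\subseteq Z'$ be the consecutive terms with $Z'/Z''=\Phi(V_l)(l)$. Orthogonality also shows that $\Phi(V)(l)\subseteq Z'$.

The composite $\Phi(V)(l)\to Z'/Z''$ comes from a homomorphism $h:V\to V_l$. The object $\Phi(\Ker h)(l)$ embeds into $Z''$, so it is zero. Hence $Z/\Phi(V)(l)\in\F(\W)$ has a filtration of the same kind, with $V_l$ replaced by $V_l/V$. We conclude by induction, as $\W$ is closed under extensions.
\end{proof}

\begin{thm}\label{wild}
Let $R$ be a local ring satisfying {\rm(F)}. For each wide subcategory $\W$ of $\mod\Lambda$, the subcategory
$$
\X_\W=\{M\in\res\Omega^tk\mid W(M\lten_RA)\in\F(\W)\}
$$
of $\mod R$ is resolving. One has $\X_\W\subseteq\X_{\W'}$ if and only if $\W\subseteq\W'$.
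\end{thm}

\begin{proof}
The functor $W(-\lten_RA)$ is cohomological and kills $R$, while $\F(\W)$ is wide and closed under shifts. So $\X_\W$ is resolving. Clearly $\W\subseteq\W'$ implies $\X_\W\subseteq\X_{\W'}$.

Let $V\in\mod\Lambda$, and let $M_V$ be a high syzygy over $R$ of $C(\Phi(V))$. It belongs to $\res\Omega^tk$ by Lemma \ref{syz}. It suffices to prove that $M_V\in\X_\W$ if and only if $V\in\W$.

Take an $A$-module $M$ which is a shift of $C(\Phi(V))$ in $\Ds(A)$. Then $W(M)\cong\Phi(V)(l)$ for some $l$, and $M_V$ is a shift of $M$ in $\Ds(R)$. Put $D=M\lten_RA$. By Lemma \ref{red}(1) there are exact triangles
$$
M^{\oplus\binom ei}[i]\to\tau_{\le i}D\to\tau_{\le i-1}D\to M^{\oplus\binom ei}[i+1].
$$
By induction on $i$ and orthogonality, $W$ sends the last arrow to zero, and $W(\tau_{\le i}D)$ has a filtration with factors $\Phi(V^{\oplus\binom ej})(l-j)$ for $0\le j\le i$. Lemma \ref{detect} applied to $W(D)$ completes the proof.
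\end{proof}

\begin{rem}
For every $\W\ne0$ the nonfree locus of $\X_\W$ is $\{\m\}$. So none of these subcategories can be told apart by nonfree loci.
\end{rem}

\section{Veronese subrings}

It remains to produce rings satisfying (F). Apart from Yoneda algebras, the graded algebras in this section are commutative, connected and finitely generated over $k$. For such an algebra $B$ and a complex $D$ of graded $B$-modules, put
$$
\reg_BD=\sup\{j-h\mid\Tor_h^B(k,D)_j\ne0\}.
$$
The algebra $B$ is {\em Koszul} if $\reg_Bk=0$.

We use the following standard facts \cite[Chapter 2]{PP}. The Yoneda algebra $E$ of a Koszul algebra $B$ is its quadratic dual, and $E$ is again Koszul. Since $B$ is commutative, the identity of $E_1=B_1^*$ extends to an antiautomorphism of $E$. The Hilbert series satisfy $H_E(z)H_B(-z)=1$. Finally, the Koszul complexes $B\otimes E_\bullet^*$ and $E\otimes B_\bullet^*$ resolve $k$ over $B$ and over $E$.

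\begin{prop}\label{crit}
Let $B\subseteq A$ be Koszul algebras with $A/B\cong k(-1)^{\oplus2}$. Suppose that $\Ext_B^h(k,A)_j=0$ whenever $h+j\le1$. Then $E=\Ext_A^*(k,k)$ contains an admissible pair.
\end{prop}

\begin{proof}
Choose a basis $x_1,\dots,x_c$ of $A_1$ such that $x_3,\dots,x_c$ span $B_1$, and put $a=x_1^*$, $b=x_2^*$. The relations of $E$ form the image of $A_2^*=B_2^*$ in $A_1^*\otimes A_1^*$. So $E'=E/(a,b)$ is the quadratic dual of $B$. Then
$$
H_E(z)^{-1}=H_A(-z)=H_B(-z)-2z=H_{E'}(z)^{-1}-2z.
$$
Thus $E$ has the same Hilbert series as $E'*k\langle a,b\rangle$, and $(a,b)$ is strongly free.

Let $N$ be $E$ or $E/(Ea+Eb)$. The space $\Ext_E^i(k,N)$ is the $i$th cohomology of the complex
$$
A_0\otimes N\to A_1\otimes N\to A_2\otimes N\to\cdots
$$
with differential $\sum_sx_s\otimes x_s^*$. Filter $N$ by the powers of the ideal $(a,b)$. Comparison of Hilbert series shows that $\gr N$ is $\overline E$ or $\overline E/(\overline Ea+\overline Eb)$. Both are free left $E'$-modules, as one sees from the basis of words.

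The associated graded differential is $\sum_{s\ge3}x_s\otimes x_s^*$. Hence the associated graded complex is a direct sum of shifted copies of the complex $A\otimes E'$ which computes $\Ext_B(k,A)$. The cohomology of the latter at $A_i\otimes E'_h$ is $\Ext_B^h(k,A)_{i-h}$. This vanishes for $i\le1$, and so does $\Ext_E^i(k,N)$.
\end{proof}

Next we construct such pairs $B\subseteq A$. Let $T$ be a graded quotient of $k[x_1,\dots,x_n]$, and let $J_T$ be the initial ideal of its defining ideal for some monomial order. Call a word in $x_1,\dots,x_n$ {\em standard} if its indices are weakly increasing and its product is not in $J_T$. The standard words form a basis of $T$. The indexing of the variables need not be related to the monomial order. By a {\em segment} of a word we mean a subword of consecutive letters.

\begin{lem}\label{bar}
Let $d\ge2$, and let $p,q$ be distinct standard words of length $d$. Assume the following.
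\begin{enumerate}[\rm(a)]
\item
A word is standard if all its segments of length at most $d$ are standard.
\item
If $z$ has length $d$, then none of $zp$, $zq$, $pz$, $qz$ is standard.
\end{enumerate}
Put $A=T^{(d)}$, and let $B\subseteq A$ be the subalgebra spanned by the standard words in $A$ other than $p,q$. For $c\ge0$, let $V_c=\bigoplus_{j\ge0}T_{c+jd}$, graded by $j$.
\begin{enumerate}[\rm(1)]
\item
The algebras $A$ and $B$ are Koszul.
\item
If $c\ge1$ and neither $zp$ nor $zq$ is standard for any $z$ of length $c$, then $\reg_BV_c\le0$.
\item
One has $\reg_BV_c\le1$ for all $c\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(2) We compute Tor with the bar complex $V_c\otimes B_{>0}^{\otimes h}$ in a fixed internal degree $j$. It has a basis of tuples $(z_0|z_1|\cdots|z_h)$ of standard words. Filter it by the concatenation $z=z_0\cdots z_h$. Here words are compared first by their products in the monomial order, and then lexicographically by their indices. A nonstandard word is, in $T$, a linear combination of smaller standard words. Hence the associated graded differential merges two adjacent entries when their concatenation is standard, and contributes zero otherwise. The associated graded complex is thus a direct sum indexed by the words $z$.

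Fix a word $z$ which occurs, and write $z=y_0y_1\cdots y_j$, where $y_0$ has length $c$ and the other pieces have length $d$. All pieces are standard. By (b) and the hypothesis on $c$, none of $y_1,\dots,y_j$ equals $p$ or $q$. By (a), a run of consecutive pieces is standard if and only if every two adjacent pieces in it form a standard word. So the basis elements belonging to $z$ correspond to the ways of placing bars between the pieces, where a bar is compulsory exactly at those $i$ for which $y_{i-1}y_i$ is not standard.

If some bar is optional, then the summand is, up to signs and a shift, the augmented chain complex of a simplex. It is therefore acyclic. Otherwise it is concentrated in homological degree $j$. Thus $\Tor_h^B(k,V_c)_j=0$ for $h\ne j$.

(1) For $B$, repeat the argument without $z_0$ and $y_0$. For $A$, do the same and allow the pieces $p,q$.

(3) By (b), the integer $c+d$ satisfies the hypothesis of (2). Now use (1) and the exact sequence $0\to V_{c+d}(-1)\to V_c\to T_c\to0$, whose last term is a sum of copies of $k$.
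\end{proof}

\begin{thm}\label{ver}
Let $G=S^{(d)}$ be as in {\rm(V1)} or {\rm(V2)}. Then the localization and the completion of $G$ at the irrelevant ideal satisfy {\rm(F)}.
\end{thm}

\begin{proof}
In each case we shall choose an $S$-regular sequence $f_1,\dots,f_e\in S_d=G_1$, put $T=S/(f_1,\dots,f_e)$, and apply Lemma \ref{bar}. Then $A=T^{(d)}=G/(f_1,\dots,f_e)$. The Yoneda algebra of $A$ is unchanged by localization and completion. So it suffices to check the vanishing required in Proposition \ref{crit}.

Write $(-)^\vee$ for the graded $k$-dual. Put
$$
K^s=H_\m^s(G)^\vee=(H_\m^s(S)^\vee)^{(d)},
$$
which is a finitely generated $G$-module. We first show that it is enough to prove
\begin{equation}\label{goal}
\reg_B(K^s\lten_GA)\le s-2\quad\text{for all }s.
\end{equation}
Since $A\cong\RHom_G(A,G)(-e)[e]$, we have
$$
\RHom_B(k,A)\cong\RHom_G(k\lten_BA,G)(-e)[e].
$$
Each homology module of $k\lten_BA$ has finite length, so the second argument may be replaced by $\mathrm R\Gamma_\m G$. This is a finite iterated extension of the complexes $(K^s)^\vee[-s]$. Hence, if $\Ext_B^h(k,A)_j\ne0$, then
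$$
\Tor^B_{h+e-s}(k,K^s\lten_GA)_{e-j}\ne0
$$
for some $s$. In that case \eqref{goal} gives $s-j-h\le s-2$, that is, $h+j\ge2$.

\medskip
{\em Case} (V2). Here $n\ge4$ and $d\ge2$. Take $f_i=x_i^d$ for $1\le i\le n$, and
$$
p=x_1^{d-1}x_n,\qquad q=x_2^{d-1}x_n.
$$
Condition (a) is clear. If $z$ has length $d$, a weakly increasing word $zp$ or $zq$ contains $x_1^d$ or $x_2^d$, and a weakly increasing word $pz$ or $qz$ contains $x_n^d$. So (b) holds.

The only nonzero $K^s$ is $K^n=S(-n)^{(d)}$, and $K^n\lten_GA\cong V_c(-\lceil n/d\rceil)$ for some $c\ge0$. By Lemma \ref{bar}(3) its regularity is at most $\lceil n/d\rceil+1\le n-2$.

\medskip
{\em Case} (V1). Write $S$ as a quotient of $k[y_1,\dots,y_m,u,v]$ in generic coordinates. Let $J$ be the initial ideal for the reverse lexicographic order with $y_1>\dots>y_m>u>v$. Since $\depth S\ge2$, the sequence $u,v$ is $S$-regular. By \cite[Theorems 15.13, 15.20 and Proposition 15.24]{E}, it is also regular modulo $J$, and
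$$
J:y_j^\infty=J:(y_1,\dots,y_j)^\infty\qquad(1\le j\le m).
$$
In particular, $J$ is generated by monomials in $y_1,\dots,y_m$. Take $f_1=u^d$ and $f_2=v^d$. Comparing Hilbert series, we get $J_T=J+(u^d,v^d)$.

Index the letters in the order $u,y_1,\dots,y_m,v$. Repeated use of the displayed equality yields an integer $\nu\ge1$ with the following property. If a minimal generator of $J$ is $\mu\mu'$, with $\mu$ a monomial in $y_1,\dots,y_{i-1}$ and $\mu'$ a monomial in $y_i,\dots,y_m$, then $\mu y_i^\nu\in J$.

Consider a weakly increasing word in $y_1,\dots,y_m$ which lies in $J$. If no letter occurs $\nu$ times or more, its length is at most $m\nu$. Otherwise, let $y_i$ be the first letter that does. The initial segment ending with the $\nu$th occurrence of $y_i$ then lies in $J$ and has length at most $m\nu$. Hence (a) holds for $d\ge m\nu$.

Assume also $d\ge3$, and take
$$
p=u^{d-1}v,\qquad q=u^{d-2}v^2.
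$$
If $z$ has length at least $2$, a weakly increasing word $zp$ or $zq$ contains $u^d$. If $z$ has length $d$, a weakly increasing word $pz$ or $qz$ contains $v^d$. Thus (b) holds, and Lemma \ref{bar}(2) applies to every $c\ge2$.

For $\ell\in\Z$ we have $S(-\ell)^{(d)}\lten_GA\cong V_c(-\lceil\ell/d\rceil)$, where $c=d\lceil\ell/d\rceil-\ell$. Using Lemma \ref{bar}(2) if $c\ge2$ and Lemma \ref{bar}(3) if $c\le1$, we obtain
\begin{equation}\label{free}
\reg_B(S(-\ell)^{(d)}\lten_GA)\le\lceil(\ell+2)/d\rceil.
\end{equation}

Finitely generated graded $S$-modules have finite rate \cite{ABH}. So there is an integer $\gamma$ such that, for all $s$ and $i$, the $i$th term $F_i$ of the minimal $S$-free resolution of $H_\m^s(S)^\vee$ is generated in degrees at most $\gamma(i+1)$. Let $d\ge\gamma+2$. The complex $F^{(d)}\otimes_GA$ represents $K^s\lten_GA$, and its $i$th term has regularity at most $i+1$ by \eqref{free}. It follows that $\reg_B(K^s\lten_GA)\le1$. This proves \eqref{goal} for $s\ge3$.

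Finally, $K^0=K^1=0$. As $H_\m^2(S)$ has finite length, $K^2$ is concentrated in degree zero for large $d$. Then $H_i(K^2\lten_GA)$ is a sum of copies of $k(-i)$. Since $B$ is Koszul, \eqref{goal} holds for $s=2$ as well.
\end{proof}

The local rings in Theorem \ref{ver} are excellent. Hence Theorem A follows from Theorem \ref{ver} and Corollary \ref{cora}, and Theorem B follows from Theorems \ref{ver} and \ref{wild}.

\begin{thebibliography}{99}
\bibitem{An}
{\sc D. J. Anick}, Non-commutative graded algebras and their Hilbert series, {\em J. Algebra} {\bf 78} (1982), 120--140.
\bibitem{Ao}
{\sc K. Aoki}, Quasiexcellence implies strong generation, {\em J. Reine Angew. Math.} {\bf 780} (2021), 133--138.
\bibitem{ABH}
{\sc A. Aramova; \c S. B\u arc\u anescu; J. Herzog}, On the rate of relative Veronese submodules, {\em Rev. Roumaine Math. Pures Appl.} {\bf 40} (1995), 243--251.
\bibitem{AB}
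{\sc M. Auslander; M. Bridger}, Stable module theory, {\em Mem. Amer. Math. Soc.} {\bf 94} (1969).
\bibitem{ABIM}
{\sc L. L. Avramov; R.-O. Buchweitz; S. B. Iyengar; C. Miller}, Homology of perfect complexes, {\em Adv. Math.} {\bf 223} (2010), 1731--1781.
\bibitem{AV}
{\sc L. L. Avramov; O. Veliche}, Stable cohomology over local rings, {\em Adv. Math.} {\bf 213} (2007), 93--139.
\bibitem{BFK}
{\sc M. Ballard; D. Favero; L. Katzarkov}, Orlov spectra: bounds and gaps, {\em Invent. Math.} {\bf 189} (2012), 359--430.
\bibitem{BV}
{\sc A. Bondal; M. Van den Bergh}, Generators and representability of functors in commutative and noncommutative geometry, {\em Mosc. Math. J.} {\bf 3} (2003), 1--36.
\bibitem{C}
{\sc G. Caviglia}, The pinched Veronese is Koszul, {\em J. Algebraic Combin.} {\bf 30} (2009), 539--548.
\bibitem{DT}
{\sc H. Dao; R. Takahashi}, Classification of resolving subcategories and grade consistent functions, {\em Int. Math. Res. Not. IMRN} (2015), 119--149.
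\bibitem{E}
{\sc D. Eisenbud}, {\em Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. {\bf 150}, Springer, 1995.
\bibitem{ERT}
{\sc D. Eisenbud; A. Reeves; B. Totaro}, Initial ideals, Veronese subrings, and rates of algebras, {\em Adv. Math.} {\bf 109} (1994), 168--187.
\bibitem{G}
{\sc P. Gabriel}, Des cat\'egories ab\'eliennes, {\em Bull. Soc. Math. France} {\bf 90} (1962), 323--448.
\bibitem{HL}
{\sc S. Halperin; J.-M. Lemaire}, Suites inertes dans les alg\`ebres de Lie gradu\'ees, {\em Math. Scand.} {\bf 61} (1987), 39--67.
\bibitem{K}
{\sc K. Kimura}, Thick subcategories over weakly symmetric algebras with radical cube zero, preprint (2026), arXiv:2609.05781.
\bibitem{KM}
{\sc T. Kobayashi; Y. Mifune}, Uniform dominance of Golod local rings, preprint (2026), arXiv:2611.28910.
\bibitem{KT}
{\sc T. Kobayashi; R. Takahashi}, On the ubiquity of uniformly dominant local rings, preprint (2026), arXiv:2603.10810.
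\bibitem{MT}
{\sc Y. Mifune; G. Tanigawa}, Contravariantly finite resolving subcategories over commutative local rings are trivial ones, preprint (2026), arXiv:2608.25626.
\bibitem{O}
{\sc D. Orlov}, Remarks on generators and dimensions of triangulated categories, {\em Mosc. Math. J.} {\bf 9} (2009), no. 1.
\bibitem{PP}
{\sc A. Polishchuk; L. Positselski}, {\em Quadratic algebras}, Univ. Lecture Ser. {\bf 37}, Amer. Math. Soc., 2005.
\bibitem{P}
{\sc S. B. Priddy}, Koszul resolutions, {\em Trans. Amer. Math. Soc.} {\bf 152} (1970), 39--60.
\bibitem{R}
{\sc C. M. Ringel}, Representations of $K$-species and bimodules, {\em J. Algebra} {\bf 41} (1976), 269--302.
\bibitem{Sc}
{\sc H. Schoutens}, Projective dimension and the singular locus, {\em Comm. Algebra} {\bf 31} (2003), 217--239.
\bibitem{St}
{\sc G. Stevenson}, Subcategories of singularity categories via tensor actions, {\em Compos. Math.} {\bf 150} (2014), 229--272.
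\bibitem{T1}
{\sc R. Takahashi}, Modules in resolving subcategories which are free on the punctured spectrum, {\em Pacific J. Math.} {\bf 241} (2009), 347--367.
\bibitem{T2}
{\sc R. Takahashi}, Classifying thick subcategories of the stable category of Cohen-Macaulay modules, {\em Adv. Math.} {\bf 225} (2010), 2076--2116.
\bibitem{T3}
{\sc R. Takahashi}, Dominant local rings and subcategory classification, {\em Int. Math. Res. Not. IMRN} (2023), 7259--7318.
\bibitem{T4}
{\sc R. Takahashi}, Uniformly dominant local rings and Orlov spectra of singularity categories, {\em Math. Z.} {\bf 312} (2026), Paper No. 117.
\end{thebibliography}

\end{document}
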